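\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Glo}{G_{\rm lo}}
\newcommand{\Ghi}{G_{\rm hi}}
\title{Beating $3/2$ for Dual Power Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dual power assignment asks for the fewest nodes of a wireless network that must
transmit at high power to make the network strongly connected. We show that it
can be approximated within $3/2-\varepsilon_0$ in deterministic polynomial time,
for an absolute constant $\varepsilon_0>0$. The best ratio known before was
$3/2$ [Grimmer, Algorithmica'18]. Our guarantee holds against the cut LP, whose
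integrality gap is therefore bounded away from $3/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{dual power assignment} (DPA) consists of two undirected
graphs $\Glo\subseteq\Ghi$ on the same nodes, with $\Ghi$ connected. A node set
to high power has arcs to its neighbors in $\Ghi$, and any other node has arcs to
its neighbors in $\Glo$. The goal is a strongly connected digraph with as few
high-power nodes as possible. In the geometric version, the two graphs join
points of the plane that lie within a short and a long transmission range. We
assume no geometry.

Let $n$ be the number of components of $\Glo$ and let $\OPT$ be the optimum. We
assume $n\ge2$, since otherwise $\OPT=0$. Each component needs a high-power node,
so $\OPT\ge n$. Switching on both ends of every edge of a spanning tree on the
components uses at most $2n-2$ nodes, which gives a $2$-approximation. The
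problem is NP-hard already in the plane~\cite{CK07,RCC04}.

The factor $2$ of Rong, Choi, and Choi~\cite{RCC04} was lowered to $9/5$ by Carmi
and Katz~\cite{CK07} and to $7/4$ by Chen et al.~\cite{CLK05}.
C\u{a}linescu~\cite{Cal16} reached about $1.61$ by adapting the cycle
contractions of Khuller, Raghavachari, and Young~\cite{KRY95}. Abu-Affash, Carmi,
and Parush Tzur~\cite{ACP18} obtained $11/7$. Finally, Grimmer~\cite{Gri18}
obtained $3/2$ by pairing each contraction with two disjoint cuts, which also
bounds the integrality gap of the cut LP by $3/2$. To our knowledge, neither bound
has been improved since.

We improve both. Below, $\Lambda\le\OPT$ is the value of the cut LP
\eqref{eq:lp}.

\begin{theorem}\label{thm:main}
There are a constant $\varepsilon_0>2^{-3^{163}}$ and a deterministic
polynomial-time algorithm that finds, for every DPA instance, a feasible solution
with at most $(3/2-\varepsilon_0)\Lambda$ high-power nodes.
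\end{theorem}

The constant is far too small to matter in practice. The content of the theorem
is that $3/2$ is the limit neither of approximation nor of this LP.

If the two power levels cost $a\le b$, the total power is $a$ times the number of
nodes plus $b-a$ times the number of high-power nodes. The same solution therefore
serves this objective too.

\begin{corollary}
Minimum total power for strong connectivity with two power levels can be
approximated within $3/2-\varepsilon_0$.
\end{corollary}

\paragraph{Related work.}
Hajiaghayi and Yun~\cite{HY26} recently went below $3/2$ for the minimum strongly
connected spanning subgraph problem in unweighted digraphs. Their theorem does not
cover DPA, where a single purchase provides many arcs. Both problems are special
cases of star strong connectivity, for which Grimmer~\cite{Gri18} gave the ratio
$8/5$. For min-power strong connectivity with arbitrary symmetric costs,
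C\u{a}linescu~\cite{Cal10} gave a $1.85$-approximation. When every node has at
most one $\Ghi$-neighbor outside its component, DPA becomes the smallest
$2$-edge-connected spanning subgraph problem with edge duplication; see
\cite{HLL25} for ratios below $5/4$ for smallest $2$-edge-connected subgraphs.

Our starting point is the central idea of~\cite{HY26}: price a sparse extreme
point by its reciprocals to obtain a tree in which every large part carries
large LP weight, and contract long pieces of that tree. Section~\ref{sec:long}
adapts this idea to DPA. There we reorient a subtree toward the source of a star,
as C\u{a}linescu does~\cite{Cal10}. The case $\tau=0$ of
Lemma~\ref{lem:completion} is Grimmer's result. Our leaf cases and our use of a
cycle through two vertices whose neighbors lie on it follow his proof, and the
path rotations are P\'osa's~\cite{Posa76}. The new parts are the gain for $\tau>0$,
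obtained by averaging over the two directions of a cycle, and the reduction in
Section~\ref{sec:reroute} that makes this gain available for an arbitrary extreme
point.

\section{Overview}\label{sec:overview}

We contract the components of $\Glo$ and view each node as a \emph{star}: a bundle
of arcs with a common source, bought at unit cost. The algorithm works in
\emph{rounds}. A round buys one star at each vertex of a set $Q$, makes $Q$
strongly connected, and contracts it. After $k$ rounds have merged everything, at
most $n-1+k$ stars have been bought.

A star \emph{dies} when all its arcs become loops. Grimmer shows that one can
always find a round that kills LP weight at least $2$. Hence $k\le\Lambda/2$,
and the cost is below $n+\Lambda/2\le\frac32\Lambda$. To do better when $\Lambda$
is close to $n$, we must kill an additional $\Omega(n)$ weight.

\subsection{The case of heavy stars}

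Suppose first that every star in the support has weight at least $\tau$. We show
that some round $Q$ kills weight $2+\Omega(\tau(|Q|-2))$. The $2$ comes from cuts,
and the rest comes from the stars bought along a cycle.

These two sources can conflict. A star with several heads is useful on the cycle
only in its own direction, and a cut may also force a direction. We find a cycle
whose cuts are worth at least $4$ when summed over its two directions. All but four
of its edges contribute a star in some direction, so the better direction
collects both amounts. Summing over rounds gains $\Omega(\tau n)$ unless $\Lambda$
is already well above $n$.

\subsection{The general case}

An extreme point has fewer than $4n$ stars in its support, but many can be light.
Raising all of them to $\tau$ costs more than we gain. Deleting them breaks the
cut constraints, and one light star can matter for a long chain of cuts.

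Here we use reciprocal prices. They give a spanning tree in which any $D$ edges
come from stars of total weight at least $D^2/(4n)$. Whenever a star spans at
least $L$ tree edges, we contract a long piece of the tree. If these rounds remove
$D$ vertices, they number $O(D/L)$ and buy weight $\Omega(D^2/n)$. Once $D$ is a
large multiple of $n/L$, this already beats $3/2$.

Otherwise the contractions cost only $O(n/L^2)$, and every remaining star spans
fewer than $L$ tree edges. A star of weight below $L^{-3}$ can then be rerouted
along the tree, at total cost $O(n/L^2)$. By sparsity, we can choose $L$ so that few
stars have weight between $L^{-3}$ and $L^{-1}$, and we raise those to $L^{-1}$.
The heavy case with $\tau=1/L$ now gains $\Omega(n/L)$, which exceeds these costs.

\section{Preliminaries}\label{sec:prelim}

A \emph{star} $s$ on a vertex set $V$ has a \emph{source} $\sigma(s)\in V$ and a
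nonempty set of \emph{heads} $H(s)\subseteq V\setminus\{\sigma(s)\}$. Its arcs
go from the source to the heads. A \emph{substar} has the same source and a
nonempty subset of the heads.

Let $V$ be the set of components of $\Glo$. Each node with a $\Ghi$-neighbor in
another component gives an \emph{input star}. Its source is the node's component,
and its heads are the other components containing a $\Ghi$-neighbor of the node.
Write $\cS$ for the family of input stars. DPA asks for a smallest subfamily whose
arcs make $V$ strongly connected. Since $\Ghi$ is undirected, the instance is
\emph{reversible}: if $uv$ is an arc of an input star, then so is $vu$.

\subsection{Star cuts and arborescences}

Let $\delta^+(A)$ be the set of stars with source in $A$ and some head outside
$A$. The cut LP is
\begin{equation}\label{eq:lp}
 \Lambda=\min\bigl\{x(\cS): x\ge0,\ \ x(\delta^+(A))\ge1
 \text{ for all }\varnothing\ne A\subsetneq V\bigr\}.
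\end{equation}
We call nonnegative weights on any family of stars \emph{feasible} if they satisfy
these cut constraints. The sets $\delta^+(\{v\})$ are disjoint, so
$n\le\Lambda\le\OPT$.

Separation reduces to minimum cuts: add a vertex for each star $s$, with an arc of
capacity $x_s$ from $\sigma(s)$ and arcs of infinite capacity to $H(s)$. We can thus
compute an optimal extreme point in polynomial time~\cite{GLS88}. Fix one, and call
it $x$. Appendix~\ref{app:sparse} proves the following by standard uncrossing.

\begin{lemma}[Sparse star cuts]\label{lem:sparse}
Fewer than $4n$ coordinates of $x$ are positive.
\end{lemma}

We use the following theorem of Edmonds and Fulkerson~\cite{Edm67,Ful74}. Consider
a digraph with nonnegative arc prices in which every vertex reaches a root $r$. A
cheapest spanning in-arborescence can be found in polynomial time. Its price equals
$\sum_A z_A$ for some $z\ge0$, supported on a laminar family of nonempty sets
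avoiding $r$, such that the sets left by any one arc have total $z$-value at most
the price of that arc.

\begin{lemma}[Cheap arborescences]\label{lem:tree}
Let $y$ be feasible weights on a family of stars, let $r$ be a vertex, and give
each star $s$ with $y_s>0$ a price $c_s\ge0$. In polynomial time we can find a
spanning in-arborescence rooted at $r$ and, for each $v\ne r$, a star $t_v$ of
positive weight containing the tree arc out of $v$, such that
$\sum_{v\ne r}c_{t_v}\le\sum_s c_sy_s$.
\end{lemma}
\begin{proof}
Give every arc of every positive-weight star $s$ the price $c_s$. Take a cheapest
in-arborescence and the dual solution $z$ above. For a fixed $s$, the sets $A$ with
$z_A>0$ and $s\in\delta^+(A)$ all contain $\sigma(s)$, so they form a chain. An arc
of $s$ that leaves the largest of them leaves all of them, so their total $z$-value
is at most $c_s$. Hence
$\sum_Az_A\le\sum_Az_A\,y(\delta^+(A))\le\sum_sc_sy_s$.
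\end{proof}

\subsection{Rounds and absorptions}

The algorithm maintains a partition of $V$ into \emph{parts}, each strongly
connected by the stars bought so far. The \emph{quotient} has one vertex per part.
In the quotient, a star has as heads the parts that contain one of its heads, other
than the part of its source. The star is \emph{dead} if no head remains, and
\emph{live} otherwise. The quotient is reversible, and feasible weights stay
feasible on the live stars. To buy a substar, we buy an input star containing it.

We merge parts in two ways.
\begin{itemize}
\item A \emph{round} is a set $Q$ of at least two quotient vertices, with one star
chosen at each, such that the chosen arcs inside $Q$ make $Q$ strongly connected.
We buy these stars and merge $Q$.
\item An \emph{absorption} takes a live star $s$ that is already bought and a head
$v$ of $s$. By reversibility some star has an arc from $v$ to the source of $s$. We
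buy it and merge the two vertices.
\end{itemize}
A round buys at most one star more than the number of vertices it removes. An
absorption buys at most one star and removes one vertex. A run that ends with a
single part and uses $k$ rounds therefore returns a feasible solution of size at
most
\begin{equation}\label{eq:cost}
 n-1+k.
\end{equation}

\section{Completion with heavy stars}\label{sec:completion}

A \emph{weighting} of the current quotient is a family $\cW$ of substars of live
input stars, together with feasible weights $y$. Fix $\tau\in[0,1]$, and call
$s\in\cW$ \emph{heavy} if $y_s\ge\tau$. Let $U$ be the simple undirected graph
underlying the arcs of $\cW$. By reversibility, each edge of $U$ can be bought in
either direction. The weighting is \emph{$\tau$-solid} if
\begin{itemize}
\item[(S1)] every star of $\cW$ with at least two heads is heavy;
\item[(S2)] every edge of $U$ is, in at least one direction, an arc of a heavy
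star; and
\item[(S3)] the arcs of the heavy stars form a strongly connected digraph on the
quotient.
\end{itemize}

\begin{lemma}[Completion estimate]\label{lem:completion}
Given a $\tau$-solid weighting $(\cW,y)$ of a quotient with $n'$ vertices, we can
merge all vertices in polynomial time using $k$ rounds, where
\begin{equation}\label{eq:completion}
 2k+\frac{\tau}{10}(n'-1-k)\le y(\cW).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find, whenever $n'\ge2$, a round $Q$ that kills stars of $\cW$ of
total weight at least
\begin{equation}\label{eq:round}
 2+\frac{\tau}{10}(|Q|-2).
\end{equation}
Indeed, the surviving stars form a $\tau$-solid weighting of the new quotient: a
star with two heads had two heads before, and an arc of a heavy star survives
unless its ends are merged. Summing \eqref{eq:round} over all rounds, with
$\sum(|Q|-1)=n'-1$, gives \eqref{eq:completion}.

\paragraph{Seeds.}
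A \emph{seed} is a round $Q_0$ together with two disjoint sets $K,B\subseteq\cW$.
The \emph{counted} stars $K$ die when $Q_0$ is merged. The \emph{spare} stars $B$
are heavy stars chosen by the round, and they may have heads outside $Q_0$. We
require
\begin{equation}\label{eq:seed}
 y(K)+\tau|B|\ge2+\frac{\tau}{10}(|Q_0|-2).
\end{equation}

Any seed extends to a round satisfying \eqref{eq:round}. By (S3), we can assign to
each vertex outside $Q_0$ a heavy star with a head that is closer to $Q_0$ in the
digraph of heavy arcs. Start from $Q=Q_0$ and add all heads of spare stars.
Whenever a vertex is added, choose its assigned star and add all heads of that star
as well. Each added vertex is reachable from $Q_0$, and reaches $Q_0$, by chosen
arcs inside $Q$. So $Q$ is a round. It kills $K$, $B$, and one further heavy star
for each added vertex, which gives \eqref{eq:round}. It remains to find a seed.

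\paragraph{Leaves.}
The graph $U$ is connected. Call its vertices of degree one \emph{leaves}, and call
the other vertices the \emph{core}. For a leaf $z$, let $K_z$ consist of the stars
of $\cW$ that have $z$ as source or as a head. The cut constraints for $\{z\}$ and
its complement give $y(K_z)\ge2$. In all seeds below, a leaf chooses a star whose
head is its unique neighbor.

\emph{Case 1: for some leaf $z$, every star with head $z$ has no other head.}
Let $w$ be the neighbor of $z$, and let $w$ choose a star with head $z$. Then
$Q_0=\{w,z\}$ is a seed with $K=K_z$ and $B=\varnothing$. This covers $n'=2$, so
from now on no two leaves are adjacent.

\emph{Case 2: some star $t$ has two leaves $z,z'$ among its heads.}
Take $Q_0=\{\sigma(t),z,z'\}$, where $\sigma(t)$ chooses $t$. Count the stars with
source $z$ or $z'$, which have weight at least $2$. The star $t$ is heavy by (S1),
so we may take $B=\{t\}$.

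Assume that neither case applies. Call a core vertex $v$ \emph{marked} if it is
adjacent to a leaf, and fix one such leaf $\lambda(v)$. Define a set $R(v)$ for each
core vertex:
\begin{itemize}
\item If $v$ is unmarked, $R(v)$ is the set of its neighbors.
\item If $v$ is marked, $R(v)$ is the set of all heads, other than $\lambda(v)$, of
the stars that have $\lambda(v)$ as a head. All these stars have source $v$.
\end{itemize}
Since Cases 1 and 2 fail, $R(v)$ is a nonempty set of core neighbors of $v$. If $v$
is unmarked, then $|R(v)|\ge2$, and merging a set that contains $v$ and $R(v)$ kills
$\delta^+(\{v\})$. If $v$ is marked, merging a set that contains $v$, $\lambda(v)$,
and $R(v)$ kills $K_{\lambda(v)}$.

\emph{Case 3: some core vertex $v$ has exactly one core neighbor $w$.}
Then $v$ is marked and $R(v)=\{w\}$. By (S3), some heavy star $t$ has an arc
entering the set formed by $v$ and its adjacent leaves. That arc must be $wv$. Take
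$Q_0=\{w,v,\lambda(v)\}$, where $w$ chooses $t$ and $v$ chooses a star with heads
$\lambda(v)$ and $w$. This is a seed with $K=K_{\lambda(v)}$ and $B=\{t\}$.

From now on, every core vertex has at least two core neighbors.

\paragraph{A cycle that serves two vertices.}
Say that a cycle $C$ of $U$ \emph{serves} a core vertex $v$ if $C$ contains $v$ and
all of $R(v)$, and at least one of the two neighbors of $v$ on $C$ lies in $R(v)$.
We find a cycle in the core, of length at least three, that serves two distinct
vertices.

Call a path $P=(u_1,\dots,u_m)$ in the core \emph{stuck} if it contains all core
neighbors of $u_m$. Every path in the core extends greedily to a stuck one. The
\emph{anchor} of a stuck path is the least $i\le m-2$ with $u_i\in R(u_m)$. If there
is no such $i$, then $R(u_m)=\{u_{m-1}\}$, and the anchor is the least $i\le m-2$
with $u_i$ adjacent to $u_m$. This index exists because $u_m$ has two core
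neighbors. In both cases:
\begin{quote}
$(*)$ Every cycle that contains $u_i,\dots,u_m$ and uses the edges $u_iu_m$ and
$u_{m-1}u_m$ serves $u_m$.
\end{quote}

Start with any stuck path $P$, with anchor $i$, and rotate it to
\[
 P'=(u_1,\dots,u_i,\ u_m,u_{m-1},\dots,u_{i+1}).
\]
If $P'$ is not stuck, extend it to a longer stuck path and repeat. If $P'$ is stuck
with anchor $i'>i$, replace $P$ by $P'$ and repeat. The pair $(m,i)$ increases
lexicographically, so after at most $n'^2$ steps we reach a stuck $P'$ with anchor
$i'\le i$.

Let $C$ consist of the part of $P'$ from position $i'$ on, closed by the edge
$u_{i+1}u_{i'}$. Applying $(*)$ to $P'$ shows that $C$ serves $u_{i+1}$. The cycle
also contains $u_i,\dots,u_m$ and uses $u_iu_m$ and $u_mu_{m-1}$, so it serves $u_m$
by $(*)$ for $P$. These two vertices are distinct because $i\le m-2$. We call them
the \emph{tokens}, and we write $\ell\ge3$ for the length of $C$.

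\paragraph{The two directions of the cycle.}
Fix a direction of $C$. A token $v$ is \emph{active} if its successor on $C$ lies in
$R(v)$. Let $Q_0$ consist of the vertices of $C$ and the leaf $\lambda(v)$ of each
active marked token $v$, so that $|Q_0|-2\le\ell$. We choose stars as follows.
\begin{itemize}
\item An active marked token $v$ chooses a star whose heads include $\lambda(v)$ and
its successor. We count $K_{\lambda(v)}$ and give $v$ \emph{score} $2$.
\item An active unmarked token $v$ chooses any star with an arc to its successor. We
count $\delta^+(\{v\})$ and give $v$ score $1$.
\item Every other vertex of $C$ chooses a heavy star with an arc to its successor,
if it has one, and this star is spare. Otherwise it chooses any input star with such
an arc.
\end{itemize}
This is a round. The counted stars die because $C$ serves both tokens. The stars
counted for a token $v$ have source $v$ or, if $v$ is marked, $\lambda(v)$. They are
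therefore distinct from the spare stars and from the stars counted for the other
token. Thus $y(K)$ is at least the total score.

Now consider both directions. An unmarked token is active in both, and a marked
token is active in at least one. The scores of the two directions therefore sum to
at least $4$. By (S2), each edge of $C$ is an arc of a heavy star in some direction.
It yields a spare star in that direction unless its tail is an active token there.
Each pair of a token and a direction in which it is active excludes at most one
edge, and there are at most four such pairs. So the two directions have at least
$\ell-4$ spare stars in total.

If $\ell\ge5$, the better direction has
\[
 y(K)+\tau|B|\ge2+\frac{\tau(\ell-4)}2\ge2+\frac{\tau\ell}{10},
\]
and it gives a seed.

Let $\ell\le4$, so that the right side of \eqref{eq:seed} is at most $2+2\tau/5$. If
some direction has a spare star, the better direction reaches $2+\tau/2$. If some
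direction has total score at least $3$, that direction suffices as well. Suppose
that neither happens. We derive a contradiction in each of three cases.
\begin{itemize}
\item If exactly one token is marked, a direction in which it is active has
score $3$.
\item If both are marked, they are never active together, so each is active in
exactly one direction. Only two edges are then excluded, and a third edge yields a
spare star.
\item Suppose both are unmarked. An edge of $C$ between two non-tokens would yield a
spare star, so each non-token of $C$ is adjacent on $C$ to both tokens. By (S3), some
heavy star has an arc $uv$ from a non-token $u$ to a token $v$. Since $u\in R(v)$,
it lies on $C$, and so $uv$ is an edge of $C$. In the direction from $u$ to $v$, the
vertex $u$ has a spare star.
\end{itemize}
A seed therefore always exists, and every step above takes polynomial time.
\end{proof}

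The live input stars with the weights $x$ always form a $0$-solid weighting. Taking
$\tau=0$ recovers Grimmer's bound~\cite{Gri18}.

\begin{corollary}[Plain completion]\label{cor:plain}
If the dead stars have total $x$-weight at least $\mu$, we can merge all remaining
vertices in polynomial time using at most $(\Lambda-\mu)/2$ further rounds.
\end{corollary}

\section{Long-span contraction and the residual instance}\label{sec:long}

Fix a root $r$ and apply Lemma~\ref{lem:tree} to $x$ with the prices $c_s=1/x_s$.
We obtain a spanning in-arborescence $T$ and distinct \emph{tree stars} $t_v$, one for
each edge of $T$. By Lemma~\ref{lem:sparse},
\begin{equation}\label{eq:price}
 \sum_{v\ne r}\frac1{x_{t_v}}<4n.
\end{equation}
As in~\cite{HY26}, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:quadratic}
 x(A)\ge\frac{|A|^2}{4n}\qquad\text{for every set $A$ of tree stars.}
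\end{equation}

The rounds of this section contract subtrees of $T$. The quotient therefore carries a
rooted tree $\widehat T$, and each edge of $\widehat T$ keeps its tree star, which has
an arc from the child to the parent. The \emph{span} of a live star is the smallest
subtree of $\widehat T$ that contains its source and its heads. Fix an integer
$L\ge256$.

\paragraph{Long-span contraction.}
While some live star $s$ with $x_s>0$ spans at least $L$ edges, perform the following
round. Let $u$ be the source of $s$. The \emph{spine} is the path from $u$ up to the
vertex of the span closest to the root.
\begin{itemize}
\item[(a)] Suppose the spine has at most half of the edges of the span. Let $Q$ be the
whole span. The vertex $u$ chooses $s$, and every other vertex chooses a star with an
arc to its tree neighbor toward $u$. For a vertex off the spine, this neighbor is its
parent, and it chooses its tree star.
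\item[(b)] Otherwise, take a head $v$ of $s$ whose tree path from $u$ contains the
spine. Such a head exists because the span is the union of the paths from $u$ to the
heads. Let $Q$ be this path, directed from $u$ to $v$. Choose the tree stars for the
edges of the spine and any suitable stars for the other edges. The vertex $v$ chooses
a star with an arc to $u$.
\end{itemize}
All required stars exist by reversibility. In (a), every vertex of $Q$ reaches $u$.
Every leaf of the span other than $u$ is a head of $s$, so every vertex is also reached
from $u$. In (b), the chosen arcs contain a cycle through $Q$. Both are therefore
rounds.

\begin{lemma}[Long-span contractions]\label{lem:long}
In polynomial time we obtain one of the following.
\begin{enumerate}
\item A feasible solution of size at most $(3/2-256/L^2)\Lambda$.
\item A quotient with more than $n-128n/L$ vertices, reached by at most $256n/L^2$
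rounds, in which every live star of positive $x$-weight spans fewer than $L$ edges of
$\widehat T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Run long-span contraction until it stops, and let $D$ be the number of tree edges
contracted. Each round contracts at least $L/2$ edges, and buys the tree stars of at
least half of the edges it contracts. Hence there are at most $2D/L$ rounds, and they
buy a set $A$ of at least $D/2$ tree stars. If $D<128n/L$, we have the second outcome.

Otherwise, perform absorptions until all stars of $A$ are dead. This adds no round.
By \eqref{eq:quadratic}, $x(A)\ge D^2/(16n)$. We finish by Corollary~\ref{cor:plain},
and \eqref{eq:cost} bounds the size of the solution by
\[
 n+\frac{2D}{L}+\frac\Lambda2-\frac{D^2}{32n}
 \le n+\frac\Lambda2-\frac{2D}{L}
 \le\Bigl(1-\frac{256}{L^2}\Bigr)n+\frac\Lambda2 .
\]
Both inequalities use $D\ge128n/L$. Since $n\le\Lambda$, we have the first outcome.
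\end{proof}

\section{Rerouting light stars along the tree}\label{sec:reroute}

Call an input star $s$ \emph{tiny} if $0<x_s<L^{-3}$, and \emph{medium} if
$L^{-3}\le x_s<L^{-1}$. Short spans let us replace the tiny stars by single arcs on
$\widehat T$.

\begin{lemma}[A solid weighting]\label{lem:solid}
Suppose that Lemma~\ref{lem:long} has its second outcome and that at most $n/40$ stars
are medium. Then in polynomial time we can find a $(1/L)$-solid weighting $(\cW,y)$ of
the quotient with
\begin{equation}\label{eq:solid}
 y(\cW)\le\Lambda+\frac{n}{40L}+\frac{9n}{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau=1/L$. Place every live star with $x_s\ge L^{-3}$ in $\cW$, with weight
$\max\{x_s,\tau\}$. These stars weigh at most $\Lambda+n/(40L)$ in total.

\paragraph{Restoring the cuts.}
The \emph{load} of an edge $e$ of $\widehat T$ is the total $x$-weight of the live tiny
stars whose spans contain $e$. Add to $\cW$ two single-arc stars on $e$, one in each
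direction, each with weight equal to the load. Both are substars of input stars, by
reversibility. There are fewer than $4n$ tiny stars, and each spans fewer than $L$
edges. The added weight is therefore at most $2\cdot4n\cdot L\cdot L^{-3}=8n/L^2$.

If a tiny star $s$ leaves a set $A$, its span contains an edge with exactly one end in
$A$. One of the two new stars on that edge leaves $A$, and its weight includes $x_s$.
So the new stars leaving $A$ weigh at least as much as the tiny stars leaving $A$, and
the weights are feasible. Only single-arc stars can be non-heavy, so (S1) holds.

\paragraph{Making the tree heavy.}
If the tree star of an edge of $\widehat T$ is not tiny, it belongs to $\cW$ and is
heavy. If it is tiny, raise the weight of the upward single-arc star on that edge to at
least $\tau$. By \eqref{eq:price}, fewer than $4n/L^3$ tree stars are tiny, so this
costs at most $4n/L^4$. Every edge of $\widehat T$ now has a heavy upward arc. This
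gives (S2), and every vertex reaches the root by heavy arcs.

\paragraph{Reaching every vertex from the root.}
Consider the digraph of all arcs of $\cW$. Give each arc of a heavy star weight $1$ and
price $0$. Give each other arc the weight of its star and price $1$. These arc weights
are feasible: either a heavy star leaves a given set, or all stars leaving it are single
arcs of total weight at least $1$. The arcs of price $1$ weigh at most $8n/L^2$ in total.

Apply Lemma~\ref{lem:tree} to the reverse of this digraph, viewing each arc as a star.
We get a spanning out-arborescence from the root with at most $8n/L^2$ arcs of price
$1$. Raise the weights of their stars to $\tau$, at a cost of at most $8n/L^3$. Now (S3)
holds. Raising weights preserves feasibility, (S1), and (S2), and
$8n/L^2+8n/L^3+4n/L^4\le9n/L^2$.
\end{proof}

\section{Final analysis}\label{sec:final}

\paragraph{Choosing the scale.}
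Let $L_j=2^{16\cdot3^j}$ for $j=0,\dots,159$. The $160$ intervals $[L_j^{-3},L_j^{-1})$
are pairwise disjoint. By Lemma~\ref{lem:sparse}, one of them contains at most $n/40$
coordinates of $x$. Let $L$ be the corresponding $L_j$. Then $L\ge2^{16}$, and at most
$n/40$ stars are medium.

\paragraph{The approximation ratio.}
Apply Lemma~\ref{lem:long}. In its first outcome, the solution has size at most
$(3/2-256/L^2)\Lambda$. In its second outcome, build the weighting of
Lemma~\ref{lem:solid} on the $n'>n-128n/L$ remaining vertices, and finish by
Lemma~\ref{lem:completion} with $\tau=1/L$.

Let $k$ be the number of rounds in this last step, and write $Y=y(\cW)$. Since
$k\le n'-1$, inequality \eqref{eq:completion} gives $k\le Y/2$. Substituting this bound
into the second term of \eqref{eq:completion} yields
\[
 k\le\Bigl(\frac12+\frac1{40L}\Bigr)Y-\frac{n'-1}{20L}.
\]
By \eqref{eq:cost} and \eqref{eq:solid}, the solution has size at most
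\begin{align*}
 &n-1+\frac{256n}{L^2}
  +\Bigl(\frac12+\frac1{40L}\Bigr)
   \Bigl(\Lambda+\frac n{40L}+\frac{9n}{L^2}\Bigr)
  -\frac{n-128n/L-1}{20L}\\
 &\qquad\le\Bigl(1-\frac3{80L}+\frac{267}{L^2}\Bigr)n
  +\Bigl(\frac12+\frac1{40L}\Bigr)\Lambda\\
 &\qquad\le\Bigl(\frac32-\frac1{80L}+\frac{267}{L^2}\Bigr)\Lambda
 \ \le\ \Bigl(\frac32-\frac{256}{L^2}\Bigr)\Lambda .
\end{align*}
The second inequality uses $n\le\Lambda$, and the third uses $L\ge2^{16}>80\cdot523$.
Both outcomes thus give the ratio $3/2-256/L^2$. Since $L\le L_{159}$, we may take
\[
 \varepsilon_0=\frac{256}{L_{159}^2}=2^{\,8-32\cdot3^{159}}>2^{-3^{163}}.
\]

\paragraph{Running time.}
The algorithm solves one linear program, computes at most two cheapest arborescences,
and performs fewer than $n$ rounds and absorptions. Each round is found by graph
searches and at most $n^2$ rotations. The constant $L$ appears only in thresholds and
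weights, and never in the exponent of the running time. This proves
Theorem~\ref{thm:main}.

\appendix
\section{Sparse star cuts}\label{app:sparse}

This is the uncrossing argument for directed cuts~\cite{MT04}, in the form given
in~\cite{HY26}. The only point to check for stars is submodularity.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $J$ be the support of $x$. Call $\varnothing\ne A\subsetneq V$ \emph{tight} if
$x(\delta^+(A))=1$, and let $a_A\in\{0,1\}^J$ be the incidence vector of
$\delta^+(A)\cap J$. Since $x$ is an extreme point, the vectors of the tight sets span
$\mathbb R^J$.

For a fixed star $s$, the function
\[
 A\mapsto\mathbf 1[s\in\delta^+(A)]
 =\mathbf 1[\sigma(s)\in A]-\mathbf 1[\{\sigma(s)\}\cup H(s)\subseteq A]
\]
is a modular function minus a supermodular one, so it is submodular. Say that $A$ and $B$
\emph{cross} if $A\cap B$, $A\setminus B$, $B\setminus A$, and $V\setminus(A\cup B)$ are
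all nonempty. If two tight sets cross, then submodularity and feasibility show that
$A\cap B$ and $A\cup B$ are tight. As $x$ is positive on $J$, they also give
$a_A+a_B=a_{A\cap B}+a_{A\cup B}$.

The cone generated by the tight vectors is full-dimensional. It therefore contains a point
$b$ that lies in no proper subspace spanned by tight vectors. The representations
$b=\sum_A\alpha_Aa_A$ with $\alpha\ge0$ form a compact set, since
$\sum_A\alpha_A=b\cdot x$. Take one that maximizes $\sum_A\alpha_A|A|^2$.

If two sets $A,B$ with positive coefficients crossed, we could move weight from them to
$A\cap B$ and $A\cup B$. This keeps $b$ fixed and raises the objective at the positive rate
$2|A\setminus B|\,|B\setminus A|$. So the sets with positive coefficients do not cross, and
by the choice of $b$ their vectors span $\mathbb R^J$.

Replace each of these sets that contains $r$ by its complement. The result is a laminar
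family on $n-1$ points, which has at most $2n-3$ members. Each member comes from at most two
sets, so $|J|\le4n-6$.
\end{proof}

\end{document}
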